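\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{problemalpha}[theoremalpha]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\def\P{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\def\Pic{\operatorname{Pic}}

\title{Rational quotients of projective manifolds of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of Kwak and Park: a non-degenerate smooth projective variety in $\P^r$ of degree at most $r+2$ is rationally connected unless it belongs to an explicit list. First, we deduce from Castelnuovo's bound that, hypersurfaces aside, the rational quotient has dimension at most two. We then treat quotients of dimension one and two by direct arguments with hyperplane sections. The proof uses neither double point divisors nor adjunction mappings, nor the classifications based on them.
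\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Riemann--Roch and Clifford, a non-degenerate smooth curve in $\P^r$ of degree $d \leq r$ is rational. P. Ionescu \cite{Io} showed that the same inequality forces rational connectedness in every dimension. For $d=r+1$ this fails, elliptic scrolls being counterexamples. S. Kwak and J. Park \cite{KP} found all the exceptions up to degree $r+2$.

In this note, we give a new proof of their result.

\begin{theoremalpha}[{\cite[Theorem A]{KP}}]\label{thma}
For a non-degenerate smooth projective variety $X \subset \P^r$ of dimension $n$ and degree $d \leq r+2$, there are only the following possibilities:
\begin{enumerate}[\indent$(a)$]
 \item $X$ is rationally connected;
 \item $n \geq 2$ and $X$ is a Calabi--Yau hypersurface $(d=r+1)$, or $X$ is a K3 surface of degree $6$ in $\P^4$;
 \item $n \geq 2$ and $X$ is a hypersurface of general type $(d=r+2)$;
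 \item $d \geq r+1$ and $X$ is a curve of genus $1$ or $2$ or a plane quartic;
 \item $d \geq r+1$ and $X$ is an elliptic scroll.
\end{enumerate}
The varieties in $(a)$, $(b)$, $(c)$ are simply connected, and those in $(d)$, $(e)$ are not.
\end{theoremalpha}

The proof in \cite{KP}, which is the only one known to us, rests on A. Noma's theorem on double point divisors \cite{N}, on B. Ilic's theory of Roth varieties, and on an inequality of Ionescu and M. Toma for vector bundles \cite{IT}. It also needs several classifications obtained by adjunction theory, among them Ionescu's lists of manifolds of small degree or sectional genus and his structure theorem for manifolds of codimension $e$ and degree at most $2e+2$. Adjunction theory is already essential in the proof of the case $d \leq r$ in \cite{Io}. None of these results is used here. The later papers of Park \cite{P} and T. Fedorov \cite{Fe} address a different question, namely whether $X$ is a complete intersection when $d<n$.

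On the way we recover the second theorem of Kwak and Park.

\begin{theoremalpha}[{\cite[Theorem B]{KP}}]\label{thmb}
A non-degenerate smooth projective variety of dimension $n$ and codimension $e$ which is not uniruled has degree at least $ne+2$. If equality holds, it is Calabi--Yau.
\end{theoremalpha}

The inequality is due to F. Zak \cite[Corollary 1.6]{Z}, and the case of equality relies on ideas of J. Harris \cite{Hr}. We claim no novelty for this part, and include the short argument for completeness.

Let us describe the method. We sort varieties by the dimension $k$ of their rational quotient. Theorem \ref{thmb}, applied to a linear section, gives $d \geq ke+2$ if $k\geq1$. As in \cite{Io} and \cite{KP}, the Barth--Larsen theorem disposes of small codimension, and then only $k=1,2$ remain. These are settled by three uses of hyperplanes.
\begin{enumerate}[(1)]
\item If the quotient is a curve of genus at least two, a hyperplane containing a fiber cuts out a horizontal divisor for which $d-r$ is smaller. This is modeled on Ionescu's induction on the rank of a vector bundle \cite[Proposition 2]{Io}. By allowing singular varieties, we can run it without knowing the fibers.
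\item If the quotient is an elliptic curve, Bertini's theorem for hyperplanes through a point gives $H^1(\cO_X(1))=0$, and it follows that $X$ is a scroll. This vanishing also plays a role in \cite[Section 6]{KP}, where it is derived from Noma's theorem.
\item If the quotient is a surface and $n \geq 3$, the tangencies of the fibers with a pencil of hyperplanes force the curve section to have maximal genus, and this leads to a contradiction. The tangency divisor is a standard tool for foliations (cf. \cite[Chapter 2]{Br}).
\end{enumerate}

Sections \ref{cas} and \ref{quot} state the general theorems that we quote and prove the bound $d \geq ke+2$. Sections \ref{curves} and \ref{surfaces} deal with $k=1$ and $k=2$. Theorem \ref{thma} is deduced in Section \ref{final}.

Our arguments suggest a common generalization of the degree bounds above.

\begin{problemalpha}
Let $X \subset \P^r$ be a non-degenerate smooth projective variety of degree $d$ whose rational quotient has dimension $k \geq 1$. Is $d \geq k(r-k)+2$?
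\end{problemalpha}

The answer is positive for $k=1$, for $k=n$, and for $(n,k)=(3,2)$, by Theorems \ref{thma}, \ref{thmb}, and \ref{surf}, respectively.

\subsection*{Conventions}
The ground field is $\C$, and varieties are irreducible and reduced.
\begin{enumerate}[(1)]
\item $X \subset \P^r$ always denotes a non-degenerate projective variety of dimension $n \geq 1$, codimension $e=r-n$, and degree $d$, with hyperplane class $H$. A general linear section of positive dimension is a non-degenerate variety with the same $d$ and $e$.
\item $g$ is the geometric genus of a general curve section. For smooth $X$, adjunction gives $2g-2=K_X.H^{n-1}+(n-1)d$.
\item A smooth $X$ is \emph{Calabi--Yau} when $K_X \sim 0$ and $H^i(\cO_X)=0$ for $0<i<n$. It is an \emph{elliptic scroll} when $n \geq 2$ and it is a $\P^{n-1}$-bundle over an elliptic curve with linearly embedded fibers.
\end{enumerate}

\section{Castelnuovo curves}\label{cas}

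In this section, we recall Castelnuovo's bound and draw two consequences in higher dimension. Assume that $e \geq 1$, and put
$$
a_j:=\max\{0,\ d-1-je\}.
$$

\begin{theorem}[{Castelnuovo; see \cite[Chapter III, \S2]{ACGH}}]\label{castel}
A non-degenerate irreducible curve $C \subset \P^{e+1}$ of degree $d$ has geometric genus at most $\sum_{j \geq 1} a_j$. If $C$ is smooth and equality holds, then $C$ is projectively normal and $h^1(\cO_C(t))=\sum_{j>t}a_j$ for all $t \geq 0$.
\end{theorem}

A smooth curve attaining the bound is called a \emph{Castelnuovo curve}.

\begin{lemma}[{cf. \cite{Hr}}]\label{lift}
Suppose that $X$ is smooth and that its general curve section $C$ is a Castelnuovo curve. Then $H^i(\cO_X)=0$ for $0<i<n$, and
$$
h^0(K_X+(n-1-t)H) \geq \sum_{j>t}a_j \quad\text{for all } t \geq 0.
$$
\end{lemma}

\begin{proof}
We climb from $C$ to $X$ through general linear sections $Y$, showing that each $Y$ is projectively normal with $H^i(\cO_Y(t))=0$ for $0<i<\dim Y$ and all $t$. Assume this for a hyperplane section $Y'$ of $Y$, and consider
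\begin{equation}\label{res}
0 \to \cO_Y(t-1) \to \cO_Y(t) \to \cO_{Y'}(t) \to 0.
\end{equation}
Induction on $t$ shows that $Y$ is projectively normal. For $0<i<\dim Y$ the maps $H^i(\cO_Y(t-1)) \to H^i(\cO_Y(t))$ are injective, so these groups are zero by Serre vanishing.

By duality $H^1(K_Y+tH)=0$ if $\dim Y\geq 2$, so $H^0(K_Y+(t+1)H) \to H^0(K_{Y'}+tH)$ is onto for all $t\in\Z$. Therefore $h^0(K_X+(n-1-t)H) \geq h^0(K_C-tH)=h^1(\cO_C(t))$.
\end{proof}

\begin{proposition}\label{ne}
If $X$ is smooth and $d \leq ne+2$, then either $K_X.H^{n-1}<0$, or $d=ne+2$ and $X$ is Calabi--Yau.
\end{proposition}

\begin{proof}
We have $a_j=0$ for $j>n$. For $1 \leq j \leq n$, the inequality $e \geq (d-2)/n$ gives $a_j \leq 1+(d-2)(1-j/n)$, with equality only if $d=ne+2$. Summing, we find
$$
g \leq \sum_{j\geq 1} a_j \leq 1+\tfrac12(n-1)d,
$$
that is, $K_X.H^{n-1} \leq 0$. If equality holds, then $d=ne+2$ and the curve section is a Castelnuovo curve. Lemma \ref{lift} gives $H^i(\cO_X)=0$ for $0<i<n$ and $h^0(K_X) \geq a_n=1$. An effective divisor of degree zero is zero, so $K_X \sim 0$.
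\end{proof}

\section{Rational quotients}\label{quot}

In this section, we state the remaining general theorems that we need, and we bound the dimension of the rational quotient.

\begin{theorem}\label{rc}
Let $X$ be smooth.
\begin{enumerate}[\indent$(1)$]
\item {\rm (\cite{MM})} If $K_X.H^{n-1}<0$, then $X$ is uniruled.
\item {\rm (Campana, Koll\'ar--Miyaoka--Mori; see \cite[Chapters 4 and 5]{De})} If $X$ is Fano, it is rationally connected. If $X$ is rationally connected, it is simply connected.
\item {\rm (\cite[Chapter 5]{De}, \cite[Corollary 1.4]{GHS})} There is a rational map $f \colon X \dashrightarrow Z$ to a smooth projective variety which is a point or is not uniruled, restricting to a proper surjective morphism $X^0 \to Z^0$ of dense open subsets whose fibers are smooth and rationally connected.
\end{enumerate}
\end{theorem}

The variety $Z$ is the \emph{rational quotient} of $X$. We write $k:=\dim Z$.

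\begin{theorem}\label{barth}
\leavevmode
\begin{enumerate}[\indent$(1)$]
\item {\rm (Barth--Larsen; see \cite[Corollary 3.2.3]{La})} If $X$ is smooth and $e \leq n-2$, then $\Pic(X)=\Z H$.
\item {\rm (Fulton--Hansen; see \cite[\S5]{FL})} If $e \leq n-1$, then $X$ is simply connected, whether it is smooth or not.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{surfacts}
Let $S$ be a smooth projective surface.
\begin{enumerate}[\indent$(1)$]
\item {\rm (see \cite[Chapters III and VI]{Be})} If $S$ is not uniruled, then $h^0(mK_S)>0$ for some $m>0$. If $S$ is uniruled and $h^1(\cO_S)=1$, then $K_S^2 \leq 0$.
\item {\rm (Mori; see \cite[Theorems 1.24 and 1.28]{KM})} If $H$ is ample and $K_S+H$ is not nef, then $S$ is $\P^2$ or a $\P^1$-bundle whose fibers have $H$-degree one.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmb}]
Combine Proposition \ref{ne} with Theorem \ref{rc}(1).
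\end{proof}

\begin{proposition}\label{ke}
If $X$ is smooth and $k \geq 1$, then $d \geq ke+2$.
\end{proposition}

\begin{proof}
The fibers of $X^0 \to Z^0$ are projective of dimension at least $n-k$, so a general linear section $Y$ of dimension $k$ meets all of them. Thus $Y \dashrightarrow Z$ is dominant and generically finite, and $Y$ is not uniruled. Apply Theorem \ref{thmb} to $Y$.
\end{proof}

\section{Fibrations over curves}\label{curves}

This section is devoted to the case $k=1$.

\begin{theorem}\label{curve}
If $X$ is smooth, $n \geq 2$, $k=1$, and $d \leq r+2$, then $X$ is an elliptic scroll and $d \geq r+1$.
\end{theorem}

\begin{proof}
The quotient is a curve of positive genus, so $f$ extends to a morphism on the smooth variety $X$. Propositions \ref{high} and \ref{ell} below give the result.
\end{proof}

Both propositions use the following observation. A projective variety $X$ with a morphism onto a smooth curve $B$ of positive genus is not simply connected, since otherwise the morphism would lift to the universal cover of $B$ and be constant. By Theorem \ref{barth}(2), such an $X$ with $d \leq r+2$ satisfies
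\begin{equation}\label{2e}
e \geq n \quad\text{and}\quad d \leq 2e+2.
\end{equation}

\subsection{Base curves of genus at least two}

\begin{lemma}\label{two}
Let $\varphi \colon \widetilde C \to B$ be a finite morphism of smooth projective curves, and let $p,p' \in \widetilde C$ satisfy $h^0(\varphi(p)+\varphi(p'))=1$. Then $h^0(\Delta) \leq \deg \Delta-1$ for every divisor $\Delta \geq p+p'$.
\end{lemma}

\begin{proof}
Every member of $|p+p'|$ pushes forward to $\varphi(p)+\varphi(p')$. Hence there are finitely many members, and $h^0(p+p')=1$. Adding a point raises $h^0$ by at most one.
\end{proof}

\begin{proposition}\label{high}
Suppose that $X$, possibly singular, has a morphism $f$ onto a smooth curve $B$ of genus at least two. Then $d \geq r+2$. If $n \geq 2$, then $d \geq r+3$.
\end{proposition}

\begin{proof}
Fix general points $b,b' \in B$, so that $h^0(2b)=h^0(2b')=h^0(b+b')=1$. If $n=1$, take a hyperplane through a point over $b$ and a point over $b'$. Lemma \ref{two}, applied on the normalization of $X$, gives $r+1 \leq d-1$.

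Now let $n \geq 2$. We argue by induction on $n$, and suppose for contradiction that $d \leq r+2$. By \eqref{2e} and Theorem \ref{castel}, $g \leq e+2$. Let $F$ be a component of a fiber of $f$. A general curve section maps onto $B$ and meets $F$ in $\deg F$ points, so the Hurwitz formula gives $\deg F \leq g-1 \leq e+1$. The span of $F$ therefore has dimension at most $\deg F+n-2 \leq r-1$.

Choose components $F,F'$ of the fibers over $b,b'$. If one of them has degree at least two, call it $W$. Otherwise put $W:=F \cup F'$, whose span has dimension at most $2n-1\leq r-1$ by \eqref{2e}. In both cases $\deg W \geq 2$, and $W$ lies in a hyperplane $\Pi$. As $\Pi$ meets every fiber, some component $R$ of $X \cap \Pi$ maps onto $B$. Let $d'$ be the degree of $R$ and $r'$ the dimension of its span. By induction, $d' \geq r'+2$.

Cut with a linear space $\Lambda$ of codimension $n-1$ which is general with respect to all these choices, and let $\widetilde C$ be the normalization of $C=X \cap \Lambda$. Lift the $d'$ points of $R \cap \Lambda$ to points $x_1,\ldots,x_{d'}\in\widetilde C$, and lift two points of $W \cap \Lambda$ to $p,p'\in\widetilde C$. All these points are distinct, so
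$$
\Delta:=\Pi|_{\widetilde C}-x_1-\cdots-x_{d'} \ \geq\ p+p'.
$$
The linear forms vanishing on $R$ form a space of dimension $r-r'$. No nonzero one vanishes on $C$, because $C$ spans $\Lambda$, and $\Lambda \cup R$ spans $\P^r$. Hence Lemma \ref{two} yields
$$
r-r' \leq h^0(\Delta) \leq d-d'-1.
$$
Thus $d-r \geq d'-r'+1 \geq 3$, a contradiction.
\end{proof}

\subsection{Elliptic base curves}

\begin{proposition}\label{ell}
Suppose that $X$ is smooth, $n \geq 2$, $d \leq r+2$, and the rational quotient is a morphism $f \colon X \to B$ onto an elliptic curve. Then $X$ is a scroll over $B$ and $d \geq r+1$.
\end{proposition}

\begin{proof}
The Albanese map of $X$ contracts rational curves, so it factors through $f$, and $h^1(\cO_X)=1$. By a \emph{smooth section} we mean $X$, or any variety of positive dimension obtained from $X$ by repeatedly taking a smooth, not necessarily general, hyperplane section. By the Lefschetz theorem, $h^1(\cO_Y)=1$ for every smooth section $Y$ of dimension at least two. In particular, a general surface section $S$ is not Calabi--Yau, so \eqref{2e} and Proposition \ref{ne} give
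\begin{equation}\label{neg}
K_S.H=2g-2-d<0.
\end{equation}

We claim that $H^1(\cO_Y(1))=0$ for every smooth section $Y$. If $Y$ is a curve, it has degree $d$ and genus $g$, and the claim follows from \eqref{neg}. Otherwise, let $\eta$ generate $H^1(\cO_Y)$. Whenever a linear form $s$ on the span of $Y$ cuts out a smooth divisor $Y'$, induction on the dimension and \eqref{res} show that
\begin{equation}\label{gen}
H^1(\cO_Y(1))=\C\cdot s\eta .
\end{equation}
So the linear map $s \mapsto s\eta$ has rank at most one. Its kernel therefore contains all linear forms vanishing at a suitable point $x$ of the span of $Y$. A general hyperplane through $x$ cuts out a smooth divisor on $Y$: away from $x$ this is Bertini's theorem, and if $x \in Y$ the hyperplane does not contain the tangent space at $x$. For this hyperplane, \eqref{gen} proves the claim.

The sequence \eqref{res} with $t=1$ now gives
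$$
h^0(\cO_{Y'}(1))=h^0(\cO_Y(1))-h^0(\cO_Y)+h^1(\cO_Y)=h^0(\cO_Y(1)).
$$
Descending to a curve section $C$, we obtain $r+1 \leq h^0(\cO_C(1))=d+1-g$. Since $C$ maps onto $B$, it follows that $1 \leq g \leq d-r \leq 2$. In particular, $d \geq r+1 \geq 5$.

By \eqref{neg} the surface $S$ is uniruled, so $K_S^2 \leq 0$ by Theorem \ref{surfacts}(1). Hence
$$
(K_S+H)^2=K_S^2+4g-4-d<0,
$$
and $K_S+H$ is not nef. By Theorem \ref{surfacts}(2), $S$ is a $\P^1$-bundle whose fibers are lines, and $f$ contracts them. A general fiber of $f|_S$ is smooth, and it is connected, being a linear section of an irreducible fiber of $f$. So it is one of these lines. Thus all fibers of $f$ are divisors of degree one, that is, linear spaces, and $X=\P_B(f_*\cO_X(1))$.
\end{proof}

\section{Fibrations over surfaces}\label{surfaces}

In this section, we improve Proposition \ref{ke} for $k=2<n$.

\begin{theorem}\label{surf}
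If $X$ is smooth, $n \geq 3$, $e \geq 2$, and $k=2$, then $d \geq 2e+4$.
\end{theorem}

A general three-dimensional linear section meets every fiber of $X^0 \to Z^0$. Replacing $X$ by it, we assume for the rest of the section that $X$ is a smooth threefold, $Z$ is a non-uniruled surface, and $f \colon X \dashrightarrow Z$ restricts to a proper surjective morphism $X^0 \to Z^0$. No other property of $f$ will be used.

\begin{lemma}\label{tang}
We have $2g-2-d \geq 2$.
\end{lemma}

\begin{proof}
Let $\cF \subset T_X$ be the saturated subsheaf of vector fields tangent to the general fibers of $f$. It is reflexive of rank one, hence invertible. Write $\cF=\cO_X(H-A)$. Wherever $f$ is defined, the isomorphism $\Omega_X^2 \simeq T_X \otimes \omega_X$ carries pull-backs of $2$-forms on $Z$ into $\cF \otimes \omega_X$. So a nonzero section of $mK_Z$, which exists by Theorem \ref{surfacts}(1), pulls back to a nonzero section of $m(K_X+H-A)$. This section extends over the indeterminacy locus, which has codimension at least two. Consequently,
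\begin{equation}\label{A}
A.H^2 \leq (K_X+H).H^2=2g-2-d,
\end{equation}
and it suffices to prove that $A.H^2 \geq 2$.

For a nonzero linear form $s$ with zero scheme $S \subset X$, the composite
$$
\cF|_S \longrightarrow T_X|_S \xrightarrow{\ ds\ } \cO_S(1)
$$
is a section $\partial s \in H^0(\cO_S(A))$. Let $C$ be a general curve section, and let $U$ be the two-dimensional space of linear forms vanishing on $C$. Consider the linear map
$$
U \longrightarrow H^0(\cO_C(A)), \qquad s \longmapsto \partial s|_C .
$$

If it is injective, then $h^0(\cO_C(A)) \geq 2$. In particular $A.H^2>0$, so $g>0$ by \eqref{A}. A pencil on a curve of positive genus has degree at least two, so $A.H^2 \geq 2$.

Otherwise, take $s \neq 0$ in the kernel. Its zero scheme $S$ is integral, because its hyperplane section $C$ is. Since $S$ meets every fiber of $X^0 \to Z^0$, the map $S \dashrightarrow Z$ is dominant, hence generically \'etale. Thus $S$ is generically transverse to $\cF$, and $\partial s \neq 0$. The divisor of $\partial s$ has degree $A.H^2$ and contains $C$. Hence $A.H^2 \geq d \geq 2$.
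\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
If $d \leq 2e+2$, then Proposition \ref{ne}, applied to a surface section, gives $2g-2-d \leq 0$, contrary to Lemma \ref{tang}. Suppose that $d=2e+3$. Then $a_1=e+2$, $a_2=2$, and $a_j=0$ for $j \geq 3$, while Lemma \ref{tang} gives $g \geq e+4$. So the curve section is a Castelnuovo curve, and $(K_X+H).H^2=3$. By Lemma \ref{lift} with $t=1$, we have $h^0(K_X+H) \geq 2$. Hence every point $x \in X$ lies on a member of $|K_X+H|$, and so on an irreducible surface $D_x \subset X$ of degree at most three. Such a surface is rational or a cone, so any two of its points are joined by a chain of rational curves.

As $Z$ is not uniruled, a very general point $z \in Z^0$ lies on no rational curve. The fiber $F$ of $X^0 \to Z^0$ over $z$ is one-dimensional and closed in $X$, and it contains every rational curve that meets it. For $x \in F$ we get $D_x \subset F$, which is absurd.
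\end{proof}

\section{Manifolds of degree at most $r+2$}\label{final}

In this section, we put the pieces together.

\begin{proof}[Proof of Theorem \ref{thma}]
We may assume that $X \neq \P^r$. Let $n=1$. If $\cO_X(1)$ is non-special, then $r+1 \leq d+1-g$, so $g \leq d-r \leq 2$, and we are in case $(a)$ or $(d)$. If it is special, Clifford's theorem gives $2r \leq d \leq r+2$, so $X$ is a plane quartic.

Let $n \geq 2$. If $e=1$, then $K_X=(d-r-1)H$. So $X$ is Fano, and hence rationally connected, or it is a hypersurface as in $(b)$ or $(c)$. If $2 \leq e \leq n-2$, then $d \leq n+e+2<ne+2$, so $K_X.H^{n-1}<0$ by Proposition \ref{ne}. Since $\Pic(X)=\Z H$ by Theorem \ref{barth}(1), $X$ is again Fano.

There remains the case $e \geq 2$, $e \geq n-1$. Here $d \leq 2e+3<3e+2$, so $k \leq 2$ by Proposition \ref{ke}. If $k=0$, we are in case $(a)$. If $k=1$, we are in case $(e)$ by Theorem \ref{curve}. If $k=2$, then $n=2$ by Theorem \ref{surf}, so $X$ is not uniruled and $2e+2 \leq d \leq e+4$. This forces $e=2$ and $d=6$, and $X$ is a K3 surface by Theorem \ref{thmb}.

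Finally, rationally connected manifolds, hypersurfaces of dimension at least two, and K3 surfaces are simply connected. The varieties in $(d)$ and $(e)$ are not, as they map onto curves of positive genus.
\end{proof}

\end{document}
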